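\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\area}{area}

\title{Spanners in randomly embedded random graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place the vertices of $G_{n,p}$ at random in the unit square and give each edge its Euclidean length. Frieze and Pegden showed that, for fixed $\e,\theta>0$ and $p$ not too small, this graph has a $(1+\e)$-spanner of expected size $O_{\e,\theta}(p^{-\theta}n)$. We give a short proof of their theorem. The spanner is defined by one rule: lower the length of every edge slightly, and then discard the edges that can be bypassed more cheaply. The proof gives the stronger bound $O(\e^{-1/2}n\log^2(2/p))$ for all $p$, with concentration once $np\geq\log^{14}n$. In that range we also show that the bound is optimal up to an absolute constant.
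\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph whose edges have lengths, and write $d_{A,B}$ for the length of a shortest path between the vertices $A$ and $B$. A set $E'\subseteq E$ is a \emph{$t$-spanner} if any two vertices $A,B$ in the same component of $G$ are joined by a path in $E'$ of length at most $td_{A,B}$. The aim is to have $t$ close to one and $E'$ small. The geometric theory is the subject of Narasimhan and Smid \cite{NS}.

Our model is as follows. The points of $\cX=\{X_1,\ldots,X_n\}$ are independent and uniform in $D=[0,1]^2$. Each pair $AB$ of points is an edge independently with probability $p$, and its length is $|A-B|$. The resulting graph is called $\cX_p$. Mehrabian and Wormald \cite{MW} showed that, unless $p$ is very close to one, some of its distances exceed the Euclidean ones by an unbounded factor. Frieze and Pegden \cite{FP} studied the additive error. In \cite{FPS} they turned to spanners of $\cX_p$ itself. Their main theorem provides, for fixed $\e,\theta>0$, a $(1+\e)$-spanner whose size
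\begin{itemize}
\item has expectation $O_{\e,\theta}(p^{-\theta}n)$ if $np^{1+\theta}\to\infty$, and
\item w.h.p.\ exceeds its expectation by at most $O(n)$ if $\frac{1}{p\log(1/p)}=o(\log^{1/2}n)$.
\end{itemize}

We prove this in the following stronger form. Throughout, $n\geq4$ and $0<p,\e\leq1$. (For larger $\e$, use the spanner for $\e=1$.) Logarithms are natural unless a base is shown, and hidden constants are absolute unless they carry a subscript.

\begin{theorem}\label{upper}
The graph $\cX_p$ has a $(1+\e)$-spanner $E_\e$, defined in \eqref{Eeps} below, with the following properties.
\begin{enumerate}[(a)]
\item $\E(|E_\e|)=O(\e^{-1/2}n\log^2(2/p))$.
\item If $\e$ is fixed and $np\geq\log^{14}n$, then $|E_\e|=\E(|E_\e|)+o(n)$ w.h.p.
\end{enumerate}
\end{theorem}

The bound cannot be improved.

\begin{theorem}\label{lower}
If $\e$ is fixed and $np\geq\log^{14}n$, then w.h.p.\ every $(1+\e)$-spanner of $\cX_p$ has $\Omega(\e^{-1/2}n\log^2(2/p))$ edges.
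\end{theorem}

\begin{Remark}
Theorem \ref{upper} implies both parts of the theorem of \cite{FPS}. Indeed, $\log^2(2/p)=O_\theta(p^{-\theta})$. Also, since $p\log(1/p)\leq p^{1/2}$, the hypothesis of their second part forces $p\geq1/\log n$ for large $n$.
\end{Remark}

\begin{Remark}
The lower bound in \cite{FPS} is $\Omega(\e^{-1/2}n)$, and it is conjectured there that $O_\e(n)$ edges suffice w.h.p. Theorem \ref{lower} shows that this fails when $p\to0$ and $np\geq\log^{14}n$.
\end{Remark}

The spanner of \cite{FPS} is a union of four sets of edges. It is analysed through a cone-based routing procedure, counts of induced paths and Janson's inequality. The step that lets us avoid all of these is the change of lengths in \eqref{cost}. It makes the stretch bound immediate, and it reduces the size bound to a single application of breadth-first search.

Several ingredients have appeared before. Keeping an edge only when it is the cheapest route between its ends is a known way to define networks, with a power of the length as the cost; see Aldous and Shun \cite[Section 2.4]{AS}. Looking for a nearly straight path through a row of regions is taken from \cite{FPS}, as is the plan of proving a lower bound by counting edges that have no short detour. The doubling argument in Lemma \ref{tail} is standard, and Har-Peled and Lusardi \cite{HL} use it for the analogous graph on a line.

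The same construction applies to the random geometric graph $G_{\cX,r_0}$, in which two points of $\cX$ are adjacent when their distance is at most $r_0$. Here \cite{FPS} gives $O(\e^{-2}n)$ edges when $r_0^2\gg\log n/n$.

\begin{theorem}\label{rgg}
For fixed $\e$ and any $r_0=r_0(n)$, w.h.p.\ $G_{\cX,r_0}$ has a $(1+\e)$-spanner with $O(\e^{-1/2}n)$ edges.
\end{theorem}

The proof of Theorem \ref{upper} is contained in Section \ref{secupper}, which can be read on its own.

\section{Lower bound: the proof of Theorem \ref{lower}}
A \emph{detour} for $A,B\in\cX$ is a path of $\cX_p$ from $A$ to $B$ that has at least one interior vertex and length at most $(1+\e)|A-B|$. An edge without a detour belongs to every $(1+\e)$-spanner. Put
\[
s=(120\e^{1/2}np)^{1/2}\quad\text{and}\quad R=\frac{\log(2/p)}{3s}.
\]
Since $R\to0$, the expected number of edges of length at most $R$ is
\[
\mu=(1-o(1))\binom n2p\pi R^2=\Theta(\e^{-1/2}n\log^2(2/p)).
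\]
We show that most of these edges have no detour.

Condition on the positions of two vertices $A,B$ with $r=|A-B|\leq R$, and choose axes so that $B-A=(r,0)$. For $z=(x,y)$ let $g(z)=|z|+(|z|-x)/\e\geq0$. If $g(z)\leq u$, then $|x|\leq u$ and $y^2=(|z|-x)(|z|+x)\leq2\e u^2$. So the set $\{g\leq u\}$ has area at most $6\e^{1/2}u^2$, and
\[
\int_{\mathbb R^2}e^{-sg(z)}\,dz=\int_0^\infty se^{-su}\area\{g\leq u\}\,du\leq\frac{12\e^{1/2}}{s^2}=\frac1{10np}.
\]
If a detour has length $\ell$ and steps $z_1,\ldots,z_{j+1}$, then $\sum_ig(z_i)=\ell+(\ell-r)/\e\leq3r$. Its first $j$ steps determine its $j$ interior points. Hence the expected number of detours with $j$ interior vertices is at most
\begin{equation}\label{count}
n^jp^{j+1}\int_{(\mathbb R^2)^j}e^{s(3r-g(z_1)-\cdots-g(z_j))}\,dz_1\cdots dz_j\leq pe^{3sR}10^{-j}=2\cdot10^{-j}.
\end{equation}
Summing over $j\geq1$, we see that a detour exists with probability at most $2/9$. This event is independent of whether $AB$ is an edge.

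Let $Z$ count the edges of length at most $R$ that have no detour with at most $\log n$ interior vertices. Then $\E(Z)\geq7\mu/9$. Lemma \ref{var} below, with $K=O(\log n)$ and $\Delta=O_\e(\log^2n)$, gives $\Var(Z)=O_\e(n\log^7n/p)=o(n^2)$. So $Z\geq\mu/2$ w.h.p., by Chebyshev's inequality. Finally, by \eqref{count}, the probability that some pair at distance at most $R$ has a detour with more than $\log n$ interior vertices is $O(n^210^{-\log n})=o(1)$. Thus w.h.p.\ every edge counted by $Z$ lies in every $(1+\e)$-spanner. \qed

\section{Upper bound: the proof of Theorem \ref{upper}}\label{secupper}
It is tempting to delete every edge that can be replaced by a slightly longer path. However, the edges of that path may be deleted in their turn, and the errors then accumulate. We therefore introduce a cost, close to the length, for which the replacement paths are strictly cheaper. Let
\[
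k=\lfloor\log_2(4/p)\rfloor,\qquad\rho=\frac{30}{\e^{1/4}(np)^{1/2}},\qquad L=(2k+1)\rho,
\]
and note that $k\geq2$ and $2/p<2^k\leq4/p$. The \emph{cost} of a pair $AB$ is
\begin{equation}\label{cost}
c(AB)=|A-B|-\frac\e2\min\{|A-B|,\rho\}.
\end{equation}
Thus every edge of length at least $\rho$ gets the same discount $\e\rho/2$, and a path with many such edges collects it many times. We write $c(P)$ and $\ell(P)$ for the total cost and the total length of a path $P$. Then
\begin{equation}\label{compare}
c(P)\leq\ell(P)\leq\frac{c(P)}{1-\e/2}\leq(1+\e)c(P).
\end{equation}
A \emph{shortcut} for $AB$ is a path $P$ of $\cX_p$ from $A$ to $B$ that has at most $k$ interior vertices and satisfies $c(P)<c(AB)$. Define
\begin{equation}\label{Eeps}
E_\e=\{\text{edges of $\cX_p$ that have no shortcut}\}.
\end{equation}

\begin{lemma}\label{stretch}
$E_\e$ is a $(1+\e)$-spanner of $\cX_p$.
\end{lemma}
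\begin{proof}
Let $A,B$ lie in the same component, and let $P$ be a walk of least cost between them. No edge of $P$ has a shortcut, since substituting the shortcut would lower the cost. So $P$ lies in $E_\e$. By \eqref{compare}, $\ell(P)\leq(1+\e)c(P)\leq(1+\e)d_{A,B}$.
\end{proof}

\subsection{$\E(|E_\e|)$}
We use the Chernoff bound in the following form \cite[Theorem 2.1]{JLR}: a binomial random variable with mean at least $m$ is less than $m/2$ with probability at most $e^{-m/8}$.

\begin{lemma}\label{tail}
Condition on the positions of two vertices $A,B$, and let $r=|A-B|$. Then
\[
\Pr(AB\in E_\e)\leq8pe^{-r/L}.
\]
\end{lemma}
\begin{proof}
Let $t=r/L$. We may assume that $t\geq2$, since otherwise the bound exceeds $p$. Cut the segment $AB$ into $2k+1$ pieces of length $h=t\rho$, numbered from $A$, and let
\[
w=\tfrac14(\e\rho h)^{1/2}\leq h/4.
\]
For $1\leq i\leq k$, let $Q_i$ be the set of points of $D$ within distance $w$ of piece $2i$; see Figure \ref{fig}. These regions are disjoint. Put $Q_0=\{A\}$ and $Q_{k+1}=\{B\}$.

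\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i/\x in {1/1.5,2/4.5,3/7.5}{
  \draw[fill=black!8,rounded corners=2.9mm] (\x-0.3,-0.3) rectangle (\x+1.8,0.3);
  \node at (\x+0.75,0.65) {$Q_{\i}$};
}
\draw[dashed] (0,0)--(10.5,0);
\foreach \x in {1.5,3,4.5,6,7.5,9} \draw (\x,-0.07)--(\x,0.07);
\draw[thick] (0,0)--(2.2,0.2)--(5.4,-0.2)--(8.2,0.18)--(10.5,0);
\foreach \x/\y in {0/0,2.2/0.2,5.4/-0.2,8.2/0.18,10.5/0} \fill (\x,\y) circle (1.8pt);
\node[left] at (0,0) {$A$};
\node[right] at (10.5,0) {$B$};
\draw[<->] (3,-0.55)--(4.5,-0.55) node[midway,below] {$h$};
\end{tikzpicture}
\caption{A shortcut when $k=3$.}\label{fig}
\end{figure}

\emph{A path with one vertex in each of $Q_0,Q_1,\ldots,Q_{k+1}$, in this order, is a shortcut.} Each of its steps advances by some $x\geq h-2w\geq h/2\geq\rho$ in the direction of $AB$, and moves by at most $2w$ sideways. So the step earns the full discount, and its cost is at most
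\[
\sqrt{x^2+4w^2}-\frac{\e\rho}2\leq x+\frac{4w^2}h-\frac{\e\rho}2=x-\frac{\e\rho}4.
\]
The advances add up to $r$. As $k\geq2$, the path costs at most $r-3\e\rho/4<c(AB)$.

\medskip
\emph{Each region is likely to contain many points.} By symmetry, suppose that $AB$ makes an angle of at most $\pi/4$ with the horizontal. Each piece then has a horizontal projection of length at least $h/2$. Since $w<1/2$, from each point of the piece we can move a distance $w$ either up or down without leaving $D$. Hence, for $1\leq i\leq k$,
\[
(n-2)\area(Q_i)\geq\frac n2\cdot\frac{hw}2=\frac{n\e^{1/2}\rho^2t^{3/2}}{16}\geq\frac{48t}p.
\]
Let $V_i=\cX\cap Q_i$. By the Chernoff bound and $k\leq2/p$, each of $V_1,\ldots,V_k$ has at least $24t/p$ points, except with probability at most $ke^{-6t/p}\leq ke^{-3kt}\leq e^{-t}$. Fix positions of the points for which this holds.

\medskip
\emph{The number of points reached doubles from region to region.} Let $S_0=\{A\}$, and for $0\leq i<k$ let $S_{i+1}$ be the set of vertices in $V_{i+1}$ with a neighbor in $S_i$. Suppose that we have exposed $S_0,\ldots,S_i$ and found $|S_i|\geq2^i$. The edges between $V_i$ and $V_{i+1}$ have not yet been examined. So the vertices of $V_{i+1}$ join $S_{i+1}$ independently, each with probability at least
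\[
1-e^{-2^ip}\geq\frac{2^ip}{1+2^ip}\geq\frac{2^ip}3.
\]
Thus $|S_{i+1}|$ is binomial with mean at least $8t2^i$. Except with probability at most $e^{-2^it}$, we get $|S_{i+1}|\geq4t2^i\geq2^{i+1}$. If all $k$ steps succeed, then $|S_k|\geq4t2^{k-1}\geq4t/p$, and $B$ has a neighbor in $S_k$ except with probability at most $e^{-4t}$. Such a neighbor completes a shortcut.

Altogether, we fail to find a shortcut with probability at most
\[
e^{-t}+\sum_{i\geq0}e^{-2^it}+e^{-4t}\leq4e^{-t}.
\]
We have not examined the pair $AB$, which is an edge with probability $p$.
\end{proof}

The distance between two uniform points of $D$ has density at most $2\pi r$ at $r$. So Lemma \ref{tail} gives
\[
\E(|E_\e|)\leq\binom n2\int_0^\infty8pe^{-r/L}\,2\pi r\,dr\leq8\pi n^2pL^2=O(\e^{-1/2}k^2n).
\]
Since $k\leq2\log_2(2/p)$, this proves part (a) of Theorem \ref{upper}.

\subsection{Concentration of measure}
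We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}: if $Z$ is a bounded function of independent random variables $\omega_1,\ldots,\omega_n$, and each $Z_i$ is a bounded function of $(\omega_j)_{j\neq i}$, then $\Var(Z)\leq\sum_i\E((Z-Z_i)^2)$.

Suppose that certain paths are declared \emph{admissible}, by a measurable rule that looks only at the positions of the vertices along the path. Suppose also that an admissible path from $A$ to $B$ always has at most $K$ vertices, where $K\geq2$, and length at most $2|A-B|$. By \eqref{compare}, shortcuts are an example, with $K=k+2$.

\begin{lemma}\label{var}
Let $Z$ count the edges of $\cX_p$ of length at most $R$ whose ends are not joined by an admissible path of $\cX_p$. Then $\Var(Z)=O(K\Delta^3n/p)$, where $\Delta=1+npR^2$.
\end{lemma}
\begin{proof}
Let $\omega_i$ consist of $X_i$ and the indicators of the edges $X_iX_j$ with $j<i$. Let $Z_i$ be the same count as $Z$, made in the graph $\cX_p-X_i$.

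For each edge $e$ of length at most $R$, let $W_e$ be the vertex set of one admissible path joining its ends. If there is no such path, let $W_e$ consist of the two ends. When $X_i\notin W_e$, the edge $e$ is counted by both of $Z,Z_i$ or by neither. Therefore
\[
\sum_i(Z-Z_i)^2\leq\sum_i|\{e:X_i\in W_e\}|^2=\sum_{e,f}|W_e\cap W_f|.
\]
Each term on the right is at most $K$, and it vanishes unless the ends of $e$ and $f$ are all within distance $4R$ of one another. Such a pair $(e,f)$ has two, three or four distinct ends, so the expected number of such pairs is
\[
O(n^2pR^2+n^3p^2R^4+n^4p^2R^6)=O(\Delta^3n/p).\qedhere
\]
\end{proof}

Now let $\e$ be fixed and $np\geq\log^{14}n$, so that $k=O(\log n)$. Take $R=3L\log n$, and let $Z$ count the edges of $E_\e$ of length at most $R$. Lemma \ref{tail} gives $\E(|E_\e|-Z)\leq8n^2e^{-R/L}=8/n$. Hence $|E_\e|=Z$ w.h.p., and the two means differ by $o(1)$. Lemma \ref{var}, with $K=k+2$ and $\Delta=O_\e(\log^4n)$, gives
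\[
\Var(Z)=O_\e(n\log^{13}n/p)=o(n^2).
\]
Part (b) of Theorem \ref{upper} follows from Chebyshev's inequality. \qed

\paragraph{Time:} The set $E_\e$ can be found in polynomial time, by $k+1$ rounds of the Bellman--Ford algorithm from each vertex. It is faster to compute only one cheapest path for each pair of vertices. By the proof of Lemma \ref{stretch}, the union of these paths is a $(1+\e)$-spanner contained in $E_\e$. The algorithm of Karger, Koller and Phillips \cite{KKP} finds them in time $O(m^*n+n^2\log n)$, where $m^*\leq|E_\e|$ is the number of edges that lie on cheapest paths. The expected time is thus $O_\e(n^2\log n+n^2\log^2(2/p))$.

\section{Proof of Theorem \ref{rgg}}
Construct $E_\e$ with $p=1$. By Theorem \ref{upper} it has $O(\e^{-1/2}n)$ edges w.h.p. Cost is a nonnegative increasing function of length, so each edge of a shortcut for $e$ is shorter than $e$. A shortcut for an edge of $G_{\cX,r_0}$ therefore lies in $G_{\cX,r_0}$. The proof of Lemma \ref{stretch} now shows that the edges of $E_\e$ of length at most $r_0$ form a $(1+\e)$-spanner of $G_{\cX,r_0}$. \qed

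\section{Summary and open questions}
For fixed $\e$ and $np\geq\log^{14}n$, the smallest $(1+\e)$-spanner of $\cX_p$ has $\Theta(\e^{-1/2}n\log^2(2/p))$ edges w.h.p. This closes the gap between the upper and lower bounds of \cite{FPS}. We have not tried to optimise the exponent $14$, and we have not determined the leading constant.

Lemma \ref{stretch} holds for any positions of the points, but Lemma \ref{tail} uses their uniform distribution. It would be interesting to know whether $O_\e(n\log^2(2/p))$ edges suffice in expectation when the points are arbitrary and only the edges are random.

\begin{thebibliography}{9}
\bibitem{AS} D.~J. Aldous and J. Shun, Connected spatial networks over random points and a route-length statistic, \emph{Statistical Science} 25 (2010), 275--288.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press, 2013.

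\bibitem{FP} A. Frieze and W. Pegden, Traveling in randomly embedded random graphs, arXiv:1411.6596.

\bibitem{FPS} A. Frieze and W. Pegden, Spanners in randomly weighted graphs: Euclidean case, arXiv:2111.09875.

\bibitem{HL} S. Har-Peled and M.~C. Lusardi, Dependable spanners via unreliable edges, arXiv:2407.01466.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KKP} D.~R. Karger, D. Koller and S.~J. Phillips, Finding the hidden path: time bounds for all-pairs shortest paths, \emph{SIAM Journal on Computing} 22 (1993), 1199--1217.

\bibitem{MW} A. Mehrabian and N. Wormald, On the stretch factor of randomly embedded random graphs, arXiv:1205.6252.

\bibitem{NS} G. Narasimhan and M. Smid, \emph{Geometric Spanner Networks}, Cambridge University Press, 2007.
\end{thebibliography}

\end{document}
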